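\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\title[Optimal boundary gradient estimates]{Optimal boundary gradient estimates for fully nonlinear degenerate or singular parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove pointwise boundary $C^{1,\alpha}$-estimates for $u_t=|Du|^\gamma F(D^2u)+f$ with bounded $f$, for every $\gamma>-1$ and every $\alpha\in(0,1)$ with $\alpha\le 1/(1+\gamma)$. This range is optimal, and $F$ is only assumed to be uniformly elliptic. The main step is a bound on $u_t$ for the homogeneous equation, in the interior and up to a flat boundary, which is new both for nonconvex operators and for singular equations. In the singular case we also find the sharp restriction on the motion of the boundary.
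\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the behavior near the lateral boundary of viscosity solutions to
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
u_t&=|Du|^\gamma F(D^2u)+f&&\text{in }\Omega\cap Q_1,\\
u&=g&&\text{on }\partial_p\Omega\cap Q_1,
\end{aligned}\right.
\end{equation}
where $\gamma>-1$ and $f$ is continuous and bounded. Yun \cite{Yun25} obtained pointwise boundary $C^{1,\alpha}$-estimates when $F$ is convex or concave and $\alpha$ lies below a non-explicit exponent $\bar\alpha<1/(1+\gamma)$. We remove the convexity assumption and reach the optimal range of $\alpha$, including the endpoint $1/(1+\gamma)$ for degenerate equations. Our only hypothesis on $F$ is the uniform ellipticity condition \eqref{F1}.

\subsection{Main results}
We begin with the homogeneous equation
\begin{equation}\label{eq:hom}
u_t=|Du|^\gamma F(D^2u).
\end{equation}

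\begin{theorem}[Time derivative estimates]\label{thm:time}
Let $\gamma>-1$ and let $F$ satisfy \eqref{F1}. Let $u$ be a viscosity solution to \eqref{eq:hom} with $|u|\le N$, either in $Q_1$, or in $Q_1^+$ with $u=p\cdot x$ on $S_1$ and $|p|\le N$. Then
\[
|u(x,t)-u(x,s)|\le C|t-s|
\]
in $Q_{1/2}$, respectively $Q_{1/2}^+$, where $C$ depends only on $n,\lambda,\Lambda,\gamma$ and $N$.
\end{theorem}

For $\alpha\in(0,1)$ with $\alpha(1+\gamma)\le1$, put
\[
\mu=\max\Big\{\frac{1+\alpha}2,\frac{1+\alpha}{2-\alpha\gamma}\Big\},\qquad
\mu_*=\max\Big\{\mu,\frac1{2+\gamma}\Big\}.
\]
We place the boundary point at the origin and consider solutions $u\in C(\overline{\Omega\cap Q_1})$ under the following assumptions.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} $|u|\le N$, $|f|\le N$, and for some $\bar p\in\R^n$ with $|\bar p|\le N$,
\[
|g(x,t)-g(0,0)-\bar p\cdot x|\le N(|x|^{1+\alpha}+|t|^\mu)\quad\text{on }\partial_p\Omega\cap Q_1.
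\]
\item\label{D2} $Q_1\cap\{x_n>N(|x|^{1+\alpha}+|t|^{\mu_*})\}\subset\Omega\cap Q_1\subset\{x_n\ge-N(|x|^{1+\alpha}+|t|^{\mu_*})\}$.
\end{enumerate}
In the notation of \cite{Yun25}, these conditions say that $g,\partial_p\Omega\in C^{1,\alpha}_\gamma(0,0)$ when $\gamma\ge0$. When $\gamma<0$ they say that $g,\partial_p\Omega\in C^{1,\alpha}(0,0)$, provided that $\Omega$ is a cylinder or $(1+\alpha)(2+\gamma)\ge2$. In the remaining case \ref{D2} asks for more, and Theorem \ref{thm:sharp} shows that it must.

\begin{theorem}[Boundary estimates for degenerate equations]\label{thm:deg}
Let $\gamma\ge0$, $\alpha\in(0,1)$ and $\alpha\le\frac1{1+\gamma}$. Let $u$ be a viscosity solution to \eqref{eq:main}, and assume \eqref{F1}, \ref{D1} and \ref{D2}. Then there is an affine function $L(x)$ with $|DL|\le C$ such that
\[
|u(x,t)-L(x)|\le C\big(|x|^{1+\alpha}+|t|^{\frac{1+\alpha}2}\big)\quad\text{in }\Omega\cap Q_1,
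\]
where $C$ depends only on $n,\lambda,\Lambda,\gamma,\alpha$ and $N$.
\end{theorem}

\begin{theorem}[Boundary estimates for singular equations]\label{thm:sing}
Let $-1<\gamma<0$ and $\alpha\in(0,1)$. Let $u$ be a viscosity solution to \eqref{eq:main}, and assume \eqref{F1}, \ref{D1} and \ref{D2}. Then there is an affine function $L(x)$ with $|DL|\le C$ such that
\[
|u(x,t)-L(x)|\le C\big(|x|^{1+\alpha}+|t|^{\frac{1+\alpha}{2-\alpha\gamma}}\big)\quad\text{in }\Omega\cap Q_1,
\]
where $C$ depends only on $n,\lambda,\Lambda,\gamma,\alpha$ and $N$.
\end{theorem}

Both theorems follow from one intrinsic estimate. With $p=DL$ and $Q_r^\rho=B_r\times(-\rho^{-\gamma}r^2,0]$, it reads
\begin{equation}\label{eq:intr}
|p|\le C,\qquad |u-u(0,0)-p\cdot x|\le Cr^{1+\alpha}\quad\text{in }\Omega\cap Q_1\cap Q_r^{|p|+r^\alpha}\quad\text{for all }r>0.
\end{equation}

\begin{theorem}[Optimality]\label{thm:sharp}
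Let $F(M)=\operatorname{tr}M$ and $g=0$.
\begin{enumerate}[label=(\roman*)]
\item If $\gamma>0$, there is a solution in $Q_1^+$ with constant $f$ that is not $C^{1,\alpha}$ at the origin for any $\alpha>\frac1{1+\gamma}$.
\item If $n\ge2$, there is a solution in $Q_1^+$ with bounded $f$ that is not $C^{1,1}$ at the origin.
\item If $\gamma<0$ and $\frac12<\sigma<\frac1{2+\gamma}$, there are $K>0$, $a\in(0,\frac12)$ and a solution with $f=0$ in $\Omega=\{x_n>-K|t|^\sigma\}$, continuous on $\overline{\Omega\cap Q_1}$, such that $u(0,t)=|t|^a$.
\end{enumerate}
\end{theorem}

By (iii), the exponent $1/(2+\gamma)$ in \ref{D2} cannot be lowered. Taking $\sigma=(1+\alpha)/2$ also shows that \cite[Theorem 1.3]{Yun25} needs an additional hypothesis on noncylindrical domains when $(1+\alpha)(2+\gamma)<2$.

The method gives interior estimates as well. Let $\alpha_*=\alpha_*(n,\lambda,\Lambda)\in(0,1]$ be an exponent for which the interior $C^{1,\alpha_*}$-estimate holds for all equations $F(D^2U)=0$ satisfying \eqref{F1}; see \cite[Corollary 5.7]{CC95}. Within the class of convex or concave operators we take $\alpha_*=1$, by the Evans--Krylov theorem.

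\begin{theorem}[Interior estimates]\label{thm:int}
Let $\gamma>-1$ and $0<\alpha<\min\{\alpha_*,\frac1{1+\gamma}\}$, and let $F$ satisfy \eqref{F1}. If $u$ solves the equation in \eqref{eq:main} in $Q_1$ and $|u|,|f|\le N$, then \eqref{eq:intr} holds with $\Omega=Q_1$, $p=Du(0,0)$ and $C=C(n,\lambda,\Lambda,\gamma,\alpha,N)$.
\end{theorem}

\subsection{Related works}
Interior gradient estimates for convex or concave $F$ are due to Lee--Lee--Yun \cite{LLY24}, following the quasilinear theory of Imbert--Jin--Silvestre \cite{IJS19}. For $\gamma>0$, $f=0$ and convex or concave $F$, Lee--Lian--Yun--Zhang \cite{LLYZa} bounded $u_t$ and deduced $C^{1,1/(1+\gamma)}$-regularity in space, with a version up to the boundary. These papers, like \cite{Yun25}, use convexity to produce smooth approximations. J.~Wang \cite{Wan26} recently proved interior estimates without convexity when $|\gamma|$ and $\Lambda/\lambda-1$ are small. For equations of $p$-Laplace type, see \cite{LLYZb} for boundary estimates with a small exponent, and Lee--Yun \cite{LY26} for a time derivative bound in the normalized case. We know of no earlier local bound on $u_t$ for \eqref{eq:hom} with $\gamma<0$.

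For the elliptic equation $|Du|^\gamma F(D^2u)=f$, we refer to \cite{IS13,ART15} for interior estimates and to \cite{AS23} for sharp boundary estimates in the degenerate case. Dong--Li \cite{DL26} obtained pointwise boundary estimates for every $\alpha<1$ in the singular case. The exponent $1/(2+\gamma)$ in \ref{D2} matches the threshold $1/p$ found by Bj\"orn--Bj\"orn--Gianazza \cite{BBG17} for the continuity of $p$-parabolic functions at the tip of a shrinking domain.

\subsection{Strategy of the proof}
\begin{enumerate}[label=(\roman*)]
\item \textbf{A two-point estimate.} The Bernstein argument of \cite{LLYZa} adds a convex function of $Du$ to a quantity involving $u_t$. We replace it by a doubling of variables, in the spirit of \cite{IL90,Bar91}. No smoothness is needed, and so neither is convexity. This proves Theorem \ref{thm:time} for $\gamma\ge0$ and gives a H\"older exponent above $1/2$ in time for $\gamma<0$.
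\item \textbf{Liouville theorems.} Regularity in time forces blow-up limits to be stationary, and elliptic theory then shows that they are affine. We convert this into gradient estimates by a blow-up argument, as in \cite{Ser15}. Following \cite{LZ22,Yun25}, we do not flatten the boundary.
\item \textbf{Singular equations.} We touch the time increments of $u$ by a strictly concave modulus. Where $Du\ne0$, concavity and the weak Harnack inequality create a gap between the two. The gap is carried to the touching point by a barrier or by the two-point estimate. A separation of small and large gradients also appears in \cite{LY26}.
\item \textbf{The endpoint.} When $\alpha=1/(1+\gamma)$, a blow-up limit $w$ has bounded $w_t$. If $w_t\not\equiv0$, a further limit grows linearly along a half-line in time, which the boundary condition forbids.
\end{enumerate}

\subsection{Organization of the paper}
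Section \ref{sec:pre} collects definitions and Lipschitz estimates. Sections \ref{sec:two}--\ref{sec:bdry} carry out steps (i)--(iv) in order. Section \ref{sec:ex} contains the examples.

\section{Preliminaries}\label{sec:pre}
\begin{notation}
We write $Q_r=B_r\times(-r^2,0]$, $Q_r^+=Q_r\cap\{x_n>0\}$ and $S_r=Q_r\cap\{x_n=0\}$. Translates are denoted by $Q_r(x,t)$ and $Q_r^\rho(x,t)$. The set $\Omega$ is relatively open in $\{t\le0\}$, and $\partial_p\Omega$ consists of the points $(x,t)\in\partial\Omega$ for which no cylinder $B_r(x)\times(t-r^2,t)$ lies in $\Omega$. The letter $G$ stands for $\R^n$ or a closed half-space containing $0$. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda,\gamma$. We fix
\[
\beta=\begin{cases}\min\{\gamma,1\},&\gamma>0,\\ (1+\gamma)/2,&\gamma\le0,\end{cases}\qquad
m=1+\frac1\beta,\qquad
k=\begin{cases}1,&\gamma\ge0,\\ 2/(1+\gamma),&\gamma<0.\end{cases}
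\]
Thus $m\ge2$ and $(m-1)(1+\gamma)>1$.
\end{notation}

\subsection{Structural hypothesis on $F$}
With $\M^\pm$ the Pucci operators with constants $0<\lambda\le\Lambda$, we assume that for all symmetric matrices $X,Y$,
\begin{equation}\label{F1}\tag{F1}
F(0)=0,\qquad \M^-(X-Y)\le F(X)-F(Y)\le\M^+(X-Y).
\end{equation}
The class of such operators is compact under locally uniform convergence. It is invariant under $F\mapsto F(c\,\cdot)/c$ for $c\ne0$. The same holds for the subclass of convex or concave operators. Up to such a change of $F$, which we do not record, equation \eqref{eq:hom} is invariant under $u\mapsto-u$ and
\begin{equation}\label{eq:scale}
u\mapsto (r\rho)^{-1}u(rx,r^2\rho^{-\gamma}t).
\end{equation}
The \emph{radial barrier} of an annulus $\overline{B_R(y)}\setminus B_\delta(y)$ is $b(x)=c(|x-y|^{-d}-R^{-d})$, with $d$ large and $c$ chosen so that $b=1$ on $\partial B_\delta(y)$. Both $|Db|$ and $\M^-(D^2b)$ have positive lower bounds on the annulus.

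\subsection{Viscosity solutions}
\begin{definition}\label{def}
A continuous function $u$ is a \emph{viscosity subsolution} to $u_t=|Du|^\gamma F(D^2u)+f$ if, whenever $\varphi\in C^2$ and $u-\varphi$ has a local maximum at an interior point $(x_0,t_0)$, the following hold at that point:
\begin{enumerate}[label=(\alph*)]
\item $\varphi_t\le|D\varphi|^\gamma F(D^2\varphi)+f$ if $D\varphi\ne0$;
\item $\varphi_t\le f$ if $\varphi=\psi(t)+C|x-x_0|^m$ with $C\ge0$.
\end{enumerate}
Supersolutions are defined symmetrically, and a solution is both.
\end{definition}

This is a variant of the definitions in \cite{OS97,Dem11}. It is stable under locally uniform convergence of $u$, $F$ and $f$, because $|D\varphi|^\gamma|D^2\varphi|\to0$ as $x\to x_0$ for the functions in (b). A maximum on the top $\{t=t_0\}$ of a cylinder is moved inside by subtracting a small multiple of $1/(t_0-t)$. The extra term always has a favorable sign, and we omit it.

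The next lemma rests on a standard translation argument; compare \cite{Dem11} and, for (iii), the cutting lemma of \cite{IS13}.

\begin{lemma}\label{lem:zero}
\begin{enumerate}[label=(\roman*)]
\item Solutions in the sense of \cite{Dem11,Yun25} are solutions in the sense of Definition \ref{def}.
\item If $\gamma\le0$, a solution to \eqref{eq:hom} solves $F(D^2u)=|Du|^{-\gamma}u_t$ in the usual viscosity sense.
\item A time-independent solution to \eqref{eq:hom} solves $F(D^2u)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to consider a strict local maximum of $u-\phi(x-x_0)-\psi(t)$ at $(x_0,t_0)$. Here $\phi=C|x|^m$ with $C>0$ in (i), and $\phi$ is a nondegenerate quadratic form in (ii) and (iii). In (iii) we take $\psi=(t-t_0)^2$. For $\xi$ near $x_0$, maximize $u-\phi(x-\xi)-\psi(t)$ over a small closed cylinder $\overline B\times I$ centered at $(x_0,t_0)$.

If there are maximum points with $x\ne\xi$ along a sequence $\xi\to x_0$, we apply (a) at those points and pass to the limit. Otherwise $U(x)=\max_I(u(x,\cdot)-\psi)$ satisfies $U(x)-U(\xi)\le\phi(x-\xi)$ for all $x,\xi$ near $x_0$. Then $U$ is constant near $x_0$ and $\phi\ge0$. This is exactly the situation in which the definition in \cite{Yun25} requires $\psi'(t_0)\le f$, which proves (i). In (ii) and (iii) we obtain $F(D^2\phi)\ge0$, and (b) gives $\psi'(t_0)\le0$.
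\end{proof}

\subsection{Known results}
We use the theorem on sums \cite[Theorem 3.2]{CIL92} in the variables $(x,t)$ and $(y,s)$, keeping only the spatial blocks of the matrices.

\begin{lemma}[Jensen--Ishii's lemma]\label{lem:sums}
Let $u(x,t)-u(y,s)-\Psi(x-y,y,t,s)$ have an interior local maximum, where $u$ is continuous and $\Psi=\Psi(\xi,y,t,s)$ is $C^2$ near that point. Suppose that $D^2_{(\xi,y)}\Psi<\operatorname{diag}(A,B)$ there. Then $u$ has a limiting superjet $(\Psi_t,D_\xi\Psi,X)$ at $(x,t)$ and a limiting subjet $(-\Psi_s,D_\xi\Psi-D_y\Psi,Y)$ at $(y,s)$ such that
\begin{equation}\label{eq:matrix}
Xe\cdot e-(Y+B)e'\cdot e'\le A(e-e')\cdot(e-e')\quad\text{for all }e,e'\in\R^n.
\end{equation}
\end{lemma}

In particular $X\le A$, $-(Y+B)\le A$ and $X\le Y+B$. We also need a quadratic improvement: if $A=\kappa I$ with $\kappa>0$, and $F(X)>0$, then
\begin{equation}\label{eq:quad}
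F(Y+B)-F(X)\ge cF(X)^2/\kappa.
\end{equation}
Indeed, let $e'$ be a unit eigenvector for the largest eigenvalue $\varrho\ge F(X)/(n\Lambda)$ of $X$, and let $e=(1+\varrho/\kappa)e'$. Then \eqref{eq:matrix} gives $(Y+B-X)e'\cdot e'\ge\varrho^2/\kappa$, and \eqref{eq:quad} follows from \eqref{F1}.

The weak Harnack inequality \cite{Wan92,KST19} is used in the following form.

\begin{lemma}[Weak Harnack inequality]\label{lem:WH}
Let $Z\in C(Q_1)$ be a nonnegative viscosity supersolution to $Z_t=\M^-_{\lambda',\Lambda'}(D^2Z)-C'|DZ|$. If $|\{Z\ge1\}\cap Q_1|\ge\delta>0$, then $Z(0,0)\ge c(n,\lambda',\Lambda',C',\delta)>0$.
\end{lemma}

\subsection{Lipschitz estimates}
Subtracting linear functions leads to the equations
\begin{equation}\label{eq:fam}
v_t=|P+\nu Dv|^\gamma F(D^2v)+f,\qquad 0<\nu\le1,\quad |P|+\nu=1,
\end{equation}
which are understood through the equation for $P\cdot x+\nu v$. The next two lemmas are versions of estimates in \cite[Section 3]{Yun25}. We include proofs that are uniform in $P$ and $\nu$.

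Call $q\in\R^n$ \emph{admissible} if $|q|\ge1$ and $\nu|q|\notin(\frac14,2)$. Then $\frac12\max\{1,\nu|q|\}\le|P+\nu q|\le|q|$. Hence $a(q)=|P+\nu q|^\gamma$ satisfies
\begin{equation}\label{eq:adm}
a(q)\ge c|q|^{\min\{\gamma,0\}},\qquad |a(q+e)-a(q)|\le Ca(q)\frac{|e|}{|q|}\quad\text{for }|e|\le\frac{|q|}4.
\end{equation}
Call a number $L$ admissible if all $q$ with $L/4\le|q|\le2L$ are admissible. For any $L_0\ge4$, one of $L_0$ and $64L_0$ is admissible.

\begin{lemma}\label{lem:lip}
If $v$ solves \eqref{eq:fam} in $Q_1$ and $|v|,|f|\le N$, then
\[
|v(x,t)-v(y,s)|\le C(|x-y|+|t-s|^{1/2})\quad\text{in }Q_{1/2},\qquad C=C(n,\lambda,\Lambda,\gamma,N).
\]
\end{lemma}
\begin{proof}
We use the method of \cite{IL90}. Fix $(x_0,t_0)$ and let $\eta(y,t)=C_1(|y-x_0|^2+t_0-t)$, with $C_1$ large in terms of $N$. Let $\phi$ be one of the concave functions chosen below, and let $\varsigma\ge0$. Suppose that
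\[
v(x,t)-v(y,t)-L\phi(|x-y|)-\eta(y,t)
\]
has maximum greater than $\varsigma$ on the set where $|x-y|$, $|y-x_0|$ and $t_0-t$ lie in $[0,\frac1{32}]$. At a maximum point these three quantities are less than $\frac1{32}$ when $L$ is large. Moreover, $r=|x-y|$ is positive and tends to $0$ as $L\to\infty$.

Assume that $q=L\phi'(r)(x-y)/r$ is admissible at all maximum points. Double the time variable with the penalty $j(t-s)^2$ and apply Lemma \ref{lem:sums}. Up to errors that vanish as $j\to\infty$, we obtain
\begin{gather*}
-C\le a(q)F(X)-a(q-D\eta)F(Y),\\
F(X)\le C|q|/r,\qquad -F(Y)\le C|q|/r,\qquad F(X)-F(Y)\le-cL|\phi''(r)|+C.
\end{gather*}
Factor out the smaller of the two coefficients in the first line and use \eqref{eq:adm}. This gives
\begin{equation}\label{eq:IL}
L|\phi''(r)|\le C\big(|q|+|D\eta|/r\big).
\end{equation}
We make three choices, in successively smaller cylinders. Each contradicts \eqref{eq:IL} when $L_0$ is large, and so proves $v(x,t_0)-v(x_0,t_0)\le L\phi(|x-x_0|)+\varsigma$.

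First take $\phi=r^{3/4}$, $L=L_0/\nu$ and $\varsigma=0$. Then $\nu|q|\ge2$, and we get the spatial modulus $Cr^{3/4}/\nu$.

Next, for small $\nu$, take $\phi=r^{3/4}$, $L=L_0$ and $\varsigma=\nu$. The first modulus forces $r^{3/4}\ge c\nu^2$, so $\nu|q|\le C\nu^{1/3}\le\frac14$. We get the modulus $Cr^{3/4}+\nu$. Together the two moduli give $Cr^{3/8}$ for all $\nu$.

Finally take $\phi=r-\frac12r^{9/8}$, $\varsigma=0$ and an admissible $L\in\{L_0,64L_0\}$. Now $|D\eta|^2\le C\eta\le Cr^{3/8}$, so \eqref{eq:IL} reads $Lr^{-7/8}\le C(L+r^{-13/16})$, which fails for small $r$. Thus $v$ is $L$-Lipschitz in $x$.

For the time estimate, compare $v$ on $\overline{B_r(x_0)}\times[s,t_0]$ with
\[
\varphi=v(x_0,s)+Lr\big(1+|x-x_0|^m/r^m\big)+C_2(t-s)/r.
\]
We have $v\le\varphi$ at time $s$. A maximum of $v-\varphi$ cannot lie on $\partial B_r(x_0)$, where the slope of $\varphi$ exceeds $L$. At an interior maximum, $|D\varphi|\le L$, and both $|D^2\varphi|$ and $|D\varphi|^\gamma|D^2\varphi|$ are at most $C/r$. If $P=0$ or $\nu L\le\frac14$, this contradicts Definition \ref{def} for large $C_2$. Taking $r$ comparable to $(t_0-s)^{1/2}$ proves the estimate in these cases. If $\nu L>\frac14$, apply the case $P=0$ to $P\cdot x+\nu v$.
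\end{proof}

\begin{lemma}\label{lem:bar}
Let $v$ solve \eqref{eq:fam} in $\Omega\cap Q_1\subset\{x_n>-\delta\}$, with $|v|,|f|\le N$ and $|v|\le\delta$ on $\partial_p\Omega\cap Q_1$. Then $|v|\le C(x_n+2\delta)$ in $\Omega\cap Q_{1/2}$, where $C=C(n,\lambda,\Lambda,\gamma,N)$.
\end{lemma}
\begin{proof}
Given $(x_0,t_0)\in Q_{1/2}$, put $r=x_n+\delta$. On $\{0<r<\frac14,\ t\le t_0\}$ consider
\[
\varphi=\delta+L(r-r^2)+4N(|x'-x_0'|^2+t_0-t),\qquad x'=(x_1,\dots,x_{n-1}),
\]
with $L$ large and admissible. By \eqref{eq:adm}, $a(D\varphi)\M^+(D^2\varphi)\le-cL^{1+\min\{\gamma,0\}}$. So $\varphi$ is a strict supersolution, and it dominates $v$ on the parabolic boundary of the region. Hence $v\le\varphi$, and likewise $-v\le\varphi$.
\end{proof}

In the half-space case of Theorem \ref{thm:time}, Lemma \ref{lem:bar} gives $|u-p\cdot x|\le Cx_n$. Applying Lemma \ref{lem:lip} on cylinders of radius $x_n/2$, we see that the estimate of Lemma \ref{lem:lip} holds locally up to $S_1$. By \eqref{eq:scale} and a covering, it therefore suffices to prove Theorem \ref{thm:time} in the following setting:
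\begin{equation}\label{eq:norm}
\begin{gathered}
u\text{ solves \eqref{eq:hom} inside }(G\cap\overline{B_1})\times[-1,0]\text{ and is independent of $t$ on }\partial G,\\
|u(x,t)-u(y,s)|\le|x-y|+C_*|t-s|^{1/2}.
\end{gathered}
\end{equation}
Constants in this setting may depend on $C_*$.

\section{A two-point estimate for time increments}\label{sec:two}
Given an interval $J=[\tau_-,\tau_+]\subset[0,\infty)$ and $\ell\in C^2(J)$, we study the gap
\begin{equation}\label{eq:z}
z(x,t,\tau)=\ell(\tau)-u(x,t)+u(x,t-\tau),\qquad\tau\in J.
\end{equation}
The next lemma shows that a gap at points of large gradient produces a gap everywhere. In its statement, $|Du(x,t)|$ means $\limsup_{y\to x}|u(y,t)-u(x,t)|/|y-x|$.

\begin{lemma}\label{lem:two}
There is a universal $C_0$ with the following property. Let $K\ge1$, $0<\zeta\le1$, $R\ge C_0\log(2K\zeta^{1-k})$ and $\ell'\ge\frac1{10}$. Let $u$ be continuous on $(G\cap\overline{B_{2R}})\times[-R-\tau_+,0]$, $K$-Lipschitz in $x$, and a solution to \eqref{eq:hom} in the interior. Assume that for $x\in G\cap\overline{B_{2R}}$, $t\in[-R,0]$ and $\tau\in J$:
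\begin{enumerate}[label=(\roman*)]
\item $z(x,t,\tau)\ge0$;
\item if $z(x,t,\tau)<\zeta$, then $x\notin\partial G$, $\tau\notin\partial J$ and $|Du(x,t)|\le1$.
\end{enumerate}
Then $z(0,0,\tau)\ge\frac12\big(\zeta/(2K^2)\big)^k$ for all $\tau\in J$.
\end{lemma}
\begin{proof}
Let $\sigma_0=\zeta/(2K^2)$, and let $\delta\in(0,1)$ be a small universal constant, chosen last. Constants $C,c$ in this proof do not depend on $\delta$. Set
\[
\sigma(y,t)=\sigma_0e^{-\delta(\sqrt{1+|y|^2}-1-t)},\qquad
\Psi_0(\xi,y,t)=\frac{|\xi|^m}{m\sigma^{m-1}}-\sigma^k.
\]
Maximize
\[
\Phi=u(x,t)-u(y,s)-\ell(t-s)-\Psi_0(x-y,y,t)
\]
over $x,y\in G\cap\overline{B_{2R}}$, $t\in[-R,0]$ and $\tau=t-s\in J$. If the conclusion fails, then $\max\Phi>\sigma_0^k/2$. From now on we work at a maximum point.

\emph{Step 1: The maximum is interior.} By Young's inequality,
\[
\Phi\le-z(x,t,\tau)+K|x-y|-\frac{|x-y|^m}{m\sigma^{m-1}}+\sigma^k\le-z(x,t,\tau)+2K^2\sigma,
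\]
and the same holds with $z(y,t,\tau)$. So both values of $z$ are less than $\zeta$, and (ii) applies at $x$ and at $y$. Also $2K^2\sigma>\sigma_0^k/2$, which gives
\[
\delta\big(\sqrt{1+|y|^2}-1-t\big)\le2k\log(2K\zeta^{1-k}).
\]
Finally, $\Phi>0$ implies $|x-y|\le CK\sigma\le C$. If $C_0$ is large in terms of $\delta$, then $|x|,|y|<2R$ and $t>-R$.

\emph{Step 2: Derivatives of the test function.} Let $q=D_\xi\Psi_0$, so that $|x-y|=\sigma|q|^\beta$. Since $q$ is a supergradient of $u(\cdot,t)$ at $x$, (ii) gives $|q|\le1$. With $E=\sigma|q|^{1+\beta}+\sigma^k\le2$, we have
\[
|\partial_t\Psi_0|+|D_y\Psi_0|+|D_y^2\Psi_0|\le C\delta E,\qquad |D_\xi D_y\Psi_0|\le C\delta|q|.
\]
If $q=0$, freeze $(y,s)$ and apply Definition \ref{def}(b). It gives $\ell'-C\delta E\le0$, which is false for small $\delta$. Hence $q\ne0$.

Put $\kappa=|q|^{1-\beta}/\sigma$. Then $D^2_\xi\Psi_0\le C\kappa I$ and $|q|^2/\kappa\le E$. Estimating the mixed derivatives by Young's inequality, we find
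\[
D^2_{(\xi,y)}\Psi_0<\operatorname{diag}(C\kappa I,B),\qquad B=C\delta E\,I.
\]
Let $X,Y$ be given by Lemma \ref{lem:sums}. The subsolution inequality is
\begin{equation}\label{eq:sub}
F(X)\ge(\ell'-C\delta E)|q|^{-\gamma}\ge\tfrac12\ell'|q|^{-\gamma}.
\end{equation}
Since $X\le C\kappa I$, it follows that
\[
\Theta\coloneqq|q|^{-\gamma}/\kappa=\sigma|q|^{\beta-1-\gamma}\le C.
\]

\emph{Step 3: The contradiction.} Suppose first that $\gamma\ne0$. We claim that $E\le C\Theta|q|$. For the first term of $E$, we have $\sigma|q|^\beta=\Theta|q|^{1+\gamma}\le\Theta$. For the second,
\[
\frac{\sigma^k}{|q|}=\Theta|q|^{\gamma-\beta}\le\Theta\quad\text{if }\gamma>0,\qquad
\frac{\sigma^k}{|q|}=\Theta^k\le C\Theta\quad\text{if }\gamma<0.
\]
This proves the claim. Consequently $q'=q-D_y\Psi_0$ satisfies $|q'-q|\le C\delta\Theta|q|\le|q|/2$. The supersolution inequality then gives
\[
F(Y)\le\ell'|q'|^{-\gamma}\le\ell'|q|^{-\gamma}(1+C\delta\Theta).
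\]
Since $|q|\le1$ and $\gamma>-1$, the claim also gives $E\le C\Theta\min\{1,|q|^{-\gamma}\}$. Together with \eqref{eq:sub}, we obtain
\begin{equation}\label{eq:upper}
F(Y+B)-F(X)\le C\delta\,\Theta\,\ell'|q|^{-\gamma}.
\end{equation}
If $\gamma=0$, then \eqref{eq:upper} follows directly from $F(Y)\le\ell'$, which holds by Lemma \ref{lem:zero}(ii), and from $E\le2\sigma\le2\Theta$.

On the other hand, \eqref{eq:quad} and \eqref{eq:sub} give $F(Y+B)-F(X)\ge c\,\Theta(\ell')^2|q|^{-\gamma}$. For small $\delta$ this contradicts \eqref{eq:upper}.
\end{proof}

Let $\vartheta_0=1$ if $\gamma\ge0$, and let $\vartheta_0=\frac{k+1}{2k+1}\in(\frac12,1)$ if $\gamma<0$.

\begin{lemma}\label{lem:first}
Under \eqref{eq:norm}, $|u(x,t)-u(x,t-h)|\le Ch^{\vartheta_0}$ whenever $x\in G$, $|x|\le\frac58$, $t\ge-\frac58$ and $0\le h\le\frac18$. In particular, Theorem \ref{thm:time} holds for $\gamma\ge0$.
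\end{lemma}
\begin{proof}
Fix $h_0\in(0,\frac18]$, put $d(x,t)=\min\{\frac34-|x|,\frac34+t\}$, and let
\[
S=\max_{x\in G,\ d\ge0,\ 0\le h\le1/8}\ d(x,t)\,\frac{|u(x,t)-u(x,t-h)|}{h+h_0}.
\]
We may assume that $S$ is large and is attained at $(x_0,t_0,h_1)$ with a positive increment. Let $L=S/d(x_0,t_0)\ge S$, and set
\[
\tilde u(x,t)=Lu(x_0+x/L,\,t_0+t/L^2),\qquad \tau_i=L^2h_i,\qquad H=\tau_0+\tau_1.
\]
Then $\tilde u$ is $1$-Lipschitz in $x$, and $H=\tilde u(0,0)-\tilde u(0,-\tau_1)\le C_*\tau_1^{1/2}$. Hence $S^2h_0\le H\le C$.

Put $\zeta=\min\{1,H/16\}$ and $R=C_0\log(2\zeta^{1-k})$. Suppose that $S\ge4R$. For $|x|\le2R$, $t\ge-R$ and $\tau\in J=[0,\tau_1+H]$, the maximality of $S$ gives
\[
\tilde u(x,t)-\tilde u(x,t-\tau)\le(1+4R/S)(\tau+\tau_0).
\]
Define $z$ by \eqref{eq:z} for $\tilde u$, with
\[
\ell(\tau)=(1+4R/S)(\tau+\tau_0)+\frac{(\tau-\tau_1)^2}{4H}.
\]
Then $\ell'\ge\frac12$ and $z\ge(\tau-\tau_1)^2/(4H)$. In particular $z\ge H/4$ at the right endpoint of $J$. If $\tau=0$, or if $x$ lies on the rescaled $\partial G$, then $z=\ell(\tau)\ge H/16$. So Lemma \ref{lem:two} applies with $K=1$ and gives
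\[
4RH/S=z(0,0,\tau_1)\ge cH^k.
\]
Thus $S\le CRH^{1-k}$, and this bound also holds when $S<4R$.

If $\gamma\ge0$, then $S\le C$, and we let $h_0\to0$. If $\gamma<0$, then $S\le CH^{-k}\le C(S^2h_0)^{-k}$. Hence $S\le Ch_0^{-k/(2k+1)}$, and we take $h=h_0$.
\end{proof}

We shall also need a linearized inequality for the gap.

\begin{lemma}\label{lem:lin}
Let $u$ solve \eqref{eq:hom} with $Du$ continuous, and let $0\le\ell'\le3$. Suppose that $\varphi\in C^2$ touches $\min_{\tau\in J}z(\cdot,\cdot,\tau)$ from below at an interior point $(x_0,t_0)$, where all minimizers $\tau$ are interior to $J$. Then, for one such $\tau$, the vectors $p=Du(x_0,t_0)$ and $p'=Du(x_0,t_0-\tau)$ satisfy $p'-p=D\varphi$. If $\gamma<0$, or if $p$ and $p'$ are nonzero, then
\begin{equation}\label{eq:lin}
|p|^{-\gamma}\varphi_t\ge\M^-(D^2\varphi)-3\big||p'|^{-\gamma}-|p|^{-\gamma}\big|.
\end{equation}
\end{lemma}
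\begin{proof}
We may assume that the touching is strict. Along a subsequence, the maximum points of
\[
u(x,t)-u(y,s)-\ell(t-s)+\varphi(y,t)-j|x-y|^2
\]
converge to $(x_0,x_0,t_0,t_0-\tau)$ for a minimizer $\tau$. Let $q=2j(x-y)$. Then $q\to p$ and $q+D\varphi\to p'$. Lemmas \ref{lem:sums} and \ref{lem:zero}(ii) give
\[
Y-X\ge D^2\varphi-I/j,\qquad F(X)\ge(\ell'-\varphi_t)|q|^{-\gamma},\qquad F(Y)\le\ell'|q+D\varphi|^{-\gamma}.
\]
Subtract the last two inequalities, use \eqref{F1}, and let $j\to\infty$.
\end{proof}

\section{From Liouville theorems to gradient estimates}\label{sec:liou}
In this section $\alpha\in(0,1)$ and $\alpha(1+\gamma)\le1$. Either $G=\{x_n\ge0\}$, or $G=\R^n$ and $\alpha<\alpha_*$. An \emph{$\alpha$-ancient solution} is a solution $w$ to \eqref{eq:hom} in $G\times(-\infty,0]$ that equals a linear function of $x$ on $\partial G$ and satisfies, for some $C$,
\begin{equation}\label{eq:growth}
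|w|\le CR^{1+\alpha}\quad\text{in }(G\cap B_R)\times(-R^{2-\alpha\gamma},0]\quad\text{for all }R\ge1.
\end{equation}
We say that the \emph{Liouville property} holds for $(G,\gamma,\alpha)$ if every such solution, for every operator in the class considered, is an affine function of $x$ alone. We write
\[
w_R(x,t)=R^{-1-\alpha}w(Rx,R^{2-\alpha\gamma}t).
\]

\begin{lemma}\label{lem:liou}
Suppose that Theorem \ref{thm:time} is known with $|t-s|^\vartheta$ in place of $|t-s|$. If $1+\alpha<\vartheta(2-\alpha\gamma)$, then the Liouville property holds for $(G,\gamma,\alpha)$. In particular, it holds for $(G,0,\alpha)$.
\end{lemma}
\begin{proof}
The estimate for $w_R$ gives $|w(x,t)-w(x,s)|\le CR^{1+\alpha-\vartheta(2-\alpha\gamma)}|t-s|^\vartheta$ for large $R$. So $w$ is stationary, and $F(D^2w)=0$ by Lemma \ref{lem:zero}. If $G=\R^n$, the $C^{1,\alpha_*}$-estimate for $w_R$ shows that $w$ is affine.

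In the half-space we use tangential differences, as in \cite{SS14}. Let $w=p\cdot x$ on $\partial G$ and let $e\perp e_n$. The function $W(x)=w(x+e)-w(x)-p\cdot e$ vanishes on $\partial G$. It satisfies $\M^-(D^2W)\le0\le\M^+(D^2W)$ by \cite[Theorem 5.3]{CC95}. The Lipschitz estimate for $w_R$ gives $|W|\le CR^\alpha$ in $G\cap B_R$. The barrier in Lemma \ref{lem:bar} then gives $|W|\le CR^{\alpha-1}x_n$ in $G\cap B_{R/2}$, so $W=0$. Thus $w-p\cdot x$ depends only on $x_n$, and the equation forces it to be linear.

The last assertion follows from Lemma \ref{lem:first}.
\end{proof}

\begin{lemma}\label{lem:iter}
Assume the Liouville property for $(G,\gamma,\alpha)$. If $G$ is the half-space, then \eqref{eq:intr} holds for solutions to \eqref{eq:main} satisfying \ref{D1} and \ref{D2}. If $G=\R^n$, it holds for solutions in $\Omega=Q_1$ with $|u|,|f|\le N$.
\end{lemma}
\begin{proof}
We may assume that $u(0,0)=0$. In the interior case we put $\bar p=0$ and disregard all statements about the boundary.

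\emph{Step 1: Reduction to $N=\delta$, for any prescribed $\delta>0$.} Consider $u(r_0x,T_0t)/\Gamma$ with $T_0=r_0^{2+\gamma}\Gamma^{-\gamma}$. For fixed $\Gamma$, the bounds for $f$, $\bar p$ and $g$ in \ref{D1} tend to zero with $r_0$. The constant in \ref{D2} becomes
\[
N\max\{r_0^\alpha,\ r_0^{(2+\gamma)\mu_*-1}\Gamma^{-\gamma\mu_*}\}.
\]
In the interior case, or if $(2+\gamma)\mu_*>1$, we take $\Gamma=2N/\delta$ and then $r_0$ small.

In the remaining case $\gamma<0$ and $\mu_*=1/(2+\gamma)$. Fix $\Gamma\le1$ with $N\Gamma^{-\gamma\mu_*}\le\delta$. Let $M(r)$ be the supremum of $|u|$ over $\Omega\cap(B_r\times(-r^{2+\gamma},0])$. It suffices to show that $M(r_0)\le\delta\Gamma$ for some $r_0$ depending only on the data.

Let $R=2N+3$. For small $r$, the domain of $u_r=u(rx,r^{2+\gamma}t)$ does not meet $\overline{B_1(-Re_n)}\times[-1,0]$. Moreover, the boundary values of $|u_r|$ in $\overline{B_{3R}}\times[-1,0]$ are at most $\delta\Gamma/2$. Let $b$ be the radial barrier of $\overline{B_{2R}(-Re_n)}\setminus B_1(-Re_n)$. Since $\gamma<0$, we can fix $\kappa\le\delta\Gamma/2$ so small that $-\kappa>-c\kappa^{1+\gamma}+Nr^{2+\gamma}$ for all small $r$. Then
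\[
M(4Rr)-\kappa\big(b(x)+t\big),\qquad -1\le t\le0,
\]
is a strict supersolution. If $M(4Rr)\ge\delta\Gamma$, it dominates $\pm u_r$ on the parabolic boundary, and hence inside. Thus $M(cr)\le M(4Rr)-c\kappa$. Finitely many repetitions give the required bound.

\emph{Step 2: Approximation at every scale.} Let $r_j=2^{-j}$. We claim that, if $\delta$ is small, then for every $j\ge0$ there is $p_j\in\R^n$ such that
\begin{equation}\label{eq:Pj}
|u-p_j\cdot x|\le r_j^{1+\alpha}\quad\text{in }\Omega\cap Q_1\cap Q_{r_j}^{\rho_j},\qquad\rho_j=|p_j|+r_j^\alpha.
\end{equation}
In the boundary case we also require that $p_j-\bar p\in\R e_n$.

We can take $p_j=\bar p$ as long as $2\delta\le r_j^{1+\alpha}$. Comparing two consecutive instances of \eqref{eq:Pj} at $t=0$ gives
\begin{equation}\label{eq:pj}
|p_{j+1}-p_j|\le Cr_j^\alpha,\qquad\text{and hence}\qquad|p_j|\le C.
\end{equation}

Suppose that the claim fails for a sequence of solutions with $\delta\to0$. For each of them let $j+1$ be the first index at which it fails. Then $j\to\infty$. Write $r=r_j$ and $\rho=\rho_j$, and set
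\[
v(x,t)=\frac{u(rx,r^2\rho^{-\gamma}t)-rp_j\cdot x}{r^{1+\alpha}},\qquad P=\frac{p_j}\rho,\qquad\nu=\frac{r^\alpha}\rho.
\]
Then $v$ solves \eqref{eq:fam}. Since $r^\alpha\le\rho\le C$ and $\alpha(1+\gamma)\le1$, its source term is bounded by $\delta r^{1-\alpha}\rho^{-\gamma}\le C\delta$. Moreover, $(r^2\rho^{-\gamma})^\mu\le Cr^{1+\alpha}$. Therefore the rescaled domains converge to $G\times(-\infty,0]$, and on their parabolic boundaries
\[
|x_n|+|v|\le C\delta(|x|^{1+\alpha}+|t|^\mu).
\]
Let $R=2^l$ with $0\le l\le j$. By \eqref{eq:pj}, $\rho_{j-l}$ is comparable to $\rho(|P|+\nu R^\alpha)$. So \eqref{eq:Pj} gives
\begin{equation}\label{eq:vgrowth}
|v|\le CR^{1+\alpha}\quad\text{for }|x|<R,\quad -cR^2(|P|+\nu R^\alpha)^{-\gamma}<t\le0.
\end{equation}
These cylinders have length at least $cR$.

By Lemmas \ref{lem:lip} and \ref{lem:bar}, we can pass to a subsequence along which $(F,P,\nu)\to(F_\infty,P_\infty,\nu_\infty)$ and $v\to v_\infty$. The convergence is uniform on bounded parts of the rescaled domains, where $v_\infty$ is continuous and vanishes outside the interior of $G$.

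If $\nu_\infty=0$, then $|P_\infty|=1$, and $v_\infty$ is an $\alpha$-ancient solution for the exponent $\gamma=0$. If $\nu_\infty>0$, then $P_\infty\cdot x+\nu_\infty v_\infty$ is an $\alpha$-ancient solution for $\gamma$. In both cases \eqref{eq:growth} follows from \eqref{eq:vgrowth}. By Lemma \ref{lem:liou} or by hypothesis, $v_\infty=q\cdot x$ in $G$ for some $q$, with $q\in\R e_n$ in the boundary case.

Take $p_{j+1}=p_j+r^\alpha q$. After rescaling, the cylinder in \eqref{eq:Pj} for the index $j+1$ has length $\frac14(|P+\nu q|+2^{-\alpha}\nu)^{-\gamma}$. This stays bounded, because $|P|+\nu=1$. So \eqref{eq:Pj} holds for $j+1$ far enough along the sequence, a contradiction.

\emph{Step 3: Conclusion.} By \eqref{eq:pj}, $p_j\to p$ with $|p-p_j|\le Cr_j^\alpha$. Hence \eqref{eq:intr} holds for small $r$, with the length of the cylinder multiplied by some $c\in(0,1)$. This remains true after undoing Step 1. Since $r\mapsto r(|p|+r^\alpha)^{-\gamma}$ is nondecreasing, replacing $r$ by $r/c$ removes the factor $c$. For $r$ bounded below, \eqref{eq:intr} follows from the bounds on $u$ and $p$.
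\end{proof}

\begin{corollary}\label{cor:C1}
There is a universal $\alpha_1\in(0,1)$ such that every solution to \eqref{eq:hom} in $Q_1$ with $\osc u\le N$ satisfies
\[
|Du|\le C,\qquad |Du(x,t)-Du(y,s)|\le C(|x-y|+|t-s|^{1/2})^{\alpha_1}\quad\text{in }Q_{1/2},
\]
where $C=C(n,\lambda,\Lambda,\gamma,N)$.
\end{corollary}
\begin{proof}
Since $\vartheta_0>\frac12$, Lemmas \ref{lem:first}, \ref{lem:liou} and \ref{lem:iter} apply for some small $\alpha$. Both $\frac{1+\alpha}2$ and $\frac{1+\alpha}{2-\alpha\gamma}$ exceed $\frac12$. So \eqref{eq:intr} shows that $u$ differs from its spatial tangent plane at $(x,t)\in Q_{1/2}$ by at most $Cr^{1+\alpha_1}$ on $Q_r(x,t)$. Now compare the expansions at two points.
\end{proof}

\section{Time derivative estimates for singular equations}\label{sec:sing}
We now prove Theorem \ref{thm:time} for $\gamma<0$. Assume \eqref{eq:norm} and write $\theta=-\gamma\in(0,1)$. Let $\varepsilon>0$ be a small universal exponent, fixed at the end of the section. Multiplicative constants may depend on $\varepsilon$. The constants $c_0,C_1,C_2,C_3$ that appear in exponents do not.

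\subsection{Normalization at a touching point}
For $\varsigma\in(0,1)$, put
\[
\omega(\tau)=\tau-\tfrac12\tau^{1+\varepsilon}+\varsigma\tau^{1/2},\qquad d(x,t)=\min\{\tfrac58-|x|,\tfrac58+t\},
\]
and let
\[
S=\sup_{x\in G,\ d\ge0,\ 0<h\le1/8}\ d(x,t)\,\frac{|u(x,t)-u(x,t-h)|}{\omega(h)}.
\]
The supremum is attained, by Lemma \ref{lem:first} and because $\vartheta_0>\frac12$. It suffices to bound $S$ independently of $\varsigma$, $u$, $F$ and $G$. Suppose instead that $S\to\infty$ along a sequence. All statements below hold far enough along this sequence.

Let $S$ be attained at $(x_0,t_0,h)$. We may assume that $M=u(x_0,t_0)-u(x_0,t_0-h)>0$. Then $Sh/2\le M\le Ch^{\vartheta_0}$, so $h\to0$. Define $r_0$ and $\rho_0$ by $r_0\rho_0=M$ and $r_0^2\rho_0^\theta=h$. Then $\rho_0^{2-\theta}=M^2/h$ lies between $h$ and $Ch^{2\vartheta_0-1}$. Hence, for a universal $c_0>0$,
\begin{equation}\label{eq:K}
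1\le K\coloneqq\rho_0^{-1}\le h^{-1},\qquad
\frac{r_0}{d(x_0,t_0)}=\frac{r_0M}{S\omega(h)}\le2\rho_0^{1-\theta}\le Ch^{c_0}.
\end{equation}

The function $U(x,t)=u(x_0+r_0x,t_0+ht)/M$ solves \eqref{eq:hom} and satisfies $|DU|\le K$. We keep the letter $G$ for the rescaled spatial domain. Let $\omega_1(\tau)=\omega(h\tau)/\omega(h)$. Since $hK^\theta=r_0^2$, the maximality of $S$ and \eqref{eq:K} give, with $\eta=Ch^{c_0}$,
\begin{equation}\label{eq:U}
U(0,0)-U(0,-1)=1,\qquad|U(x,t)-U(x,t-\tau)|\le(1+\eta)\omega_1(\tau)
\end{equation}
for $x\in G\cap B_1$ and $-20K^\theta\le t-\tau\le t\le0$.

The function $\omega_1$ is a convex combination of $(\tau-\frac12h^\varepsilon\tau^{1+\varepsilon})/(1-\frac12h^\varepsilon)$ and $\tau^{1/2}$. Thus $\omega_1(\tau)\le2(1+\tau)$, and $\omega_1''\le-ch^\varepsilon$ on $[\frac14,2]$. On $J=[\frac12,\frac32]$ let
\[
\ell(\tau)=(1+\eta)\omega_1(\tau)+\tfrac14(\tau-1)^2.
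\]
Then $\ell\ge\frac14$ and $\frac1{10}\le\ell'\le3$. Define $z$ by \eqref{eq:z} for $U$, so that $z\ge\frac14(\tau-1)^2$. For $-10K^\theta\le t\le0$ set
\[
Z(x,t)=\min\Big\{\frac1{16},\ \min_{\tau\in J}z(x,t,\tau)\Big\}.
\]
On $\partial G$ we have $z=\ell$, so $Z$ extends continuously by $\frac1{16}$ to $B_1\setminus G$. By \eqref{eq:U},
\begin{equation}\label{eq:small}
0\le Z(0,0)\le z(0,0,1)=\eta=Ch^{c_0}.
\end{equation}

Where $Z<\frac1{16}$, Corollary \ref{cor:C1} and Lemma \ref{lem:lin} apply. They show that, in the viscosity sense,
\begin{equation}\label{eq:Z}
|DU|^\theta Z_t\ge\M^-(D^2Z)-3\min\{|DZ|^\theta,\ |DU|^{\theta-1}|DZ|\}.
\end{equation}
The inequality is trivial where $Z$ takes its maximal value $\frac1{16}$. We shall prove a lower bound for $Z(0,0)$ that contradicts \eqref{eq:small}.

\subsection{Lower bounds for the gap}
All cylinders in this subsection lie in the domain of $Z$.

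\begin{lemma}\label{lem:half}
For each $x$ and each time interval $I$ of length $T$, we have $Z(x,\cdot)\ge ch^\varepsilon\min\{1,T\}^2$ on at least half of $I$.
\end{lemma}
\begin{proof}
Divide $I$ into an even number of intervals of equal length $\delta\in[\frac18\min\{1,T\},\frac14]$. It suffices to prove that $\zeta=\max\{Z(x,t),Z(x,t-\delta)\}\ge ch^\varepsilon\delta^2$.

We may assume that $\zeta<\delta^2/64$. The minimizers $\tau_1$ at time $t$ and $\tau_2$ at time $t-\delta$ then satisfy $|\tau_i-1|\le\delta/4$. We suppress $x$, add the two increments and regroup the terms. By \eqref{eq:U},
\begin{align*}
\ell(\tau_1)+\ell(\tau_2)-2\zeta&\le[U(t)-U(t-\delta-\tau_2)]+[U(t-\delta)-U(t-\tau_1)]\\
&\le(1+\eta)[\omega_1(\tau_2+\delta)+\omega_1(\tau_1-\delta)].
\end{align*}
Since $\tau_2-\tau_1+\delta\ge\delta/2$, it follows that
\[
2\zeta\ge\int_0^\delta\big[\omega_1'(\tau_1-\delta+s)-\omega_1'(\tau_2+s)\big]\,ds\ge ch^\varepsilon\delta^2.\qedhere
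\]
\end{proof}

\begin{lemma}\label{lem:reg}
Let $r\le1\le\rho$, $r^2\rho^\theta\ge\frac14$ and $B_r(x)\subset G$. Suppose that $\osc U\le N_1r\rho$ in $Q_r^\rho(x,t)$ and $|DU(x,t)|\ge\delta\rho$, where $0<\delta\le1$. Then $Z(x,t)\ge c\,\delta^{C_1}h^\varepsilon$, where $c$ also depends on $N_1$.
\end{lemma}
\begin{proof}
Let $\rho'=|DU(x,t)|$ and $r'=c\delta^{1/\alpha_1}r$. By Corollary \ref{cor:C1}, $\rho'\le C\rho$ and $\rho'/2\le|DU|\le2\rho'$ in $Q_{r'}^{\rho'}(x,t)$. Rescale this cylinder to $Q_1$. Then \eqref{eq:Z} becomes a uniformly parabolic inequality, with drift bounded by $Cr'(\rho')^{\theta-1}\le C$. The length of the cylinder is $(r')^2(\rho')^\theta\ge c\delta^{1+2/\alpha_1}$. Now apply Lemmas \ref{lem:half} and \ref{lem:WH}.
\end{proof}

\begin{lemma}\label{lem:prop}
Given $\delta\in(0,1]$, $N_1\ge1$ and $c'>0$, there is $s_1=s_1(\delta,N_1)$ such that the following holds for small $h$. Let $r\le h^\varepsilon$, $T=r^2\rho^\theta$ and $|y_1|\le2$. Suppose that, for $-s_1T\le t\le0$, we have $|DU|\le N_1\rho$ in $G\cap B_{5r}$ and $Z\ge c'h^\varepsilon$ in $B_{\delta r}(ry_1)$. Then $Z(0,0)\ge c(\delta)c'h^\varepsilon$.
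\end{lemma}
\begin{proof}
Let $b$ be the radial barrier of $\overline{B_3(y_1)}\setminus B_\delta(y_1)$, let $\zeta=c'h^\varepsilon$, and put
\[
\varphi=\zeta\Big(b(x/r)+\frac t{s_1T}\Big).
\]
Then $\varphi\le Z$ on the parabolic boundary of the annular cylinder. At a negative minimum of $Z-\varphi$ we would have $Z<\frac1{16}$. Multiplying \eqref{eq:Z} by $r^2$ would then give
\[
N_1^\theta\zeta/s_1\ge c\zeta-Cr^{2-\theta}\zeta^\theta.
\]
This is false for large $s_1$ and small $h$, because $r^{2-\theta}\zeta^{\theta-1}\le Ch^\varepsilon$. So $Z\ge\varphi$, and the conclusion follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:time} for $\gamma<0$}
Set
\[
r_1=h^{2\varepsilon},\qquad\rho_1=r_1^{-2/\theta},\qquad O(r)=\osc_{G\cap B_r}U(\cdot,0).
\]
Then $r_1^2\rho_1^\theta=1$ and $r_1\rho_1\to\infty$. Along a subsequence, one of three cases occurs.

\smallskip\noindent
\textbf{Case 1}: $B_{h^\varepsilon}\not\subset G$. Let $r=h^\varepsilon$. Some ball $B_r(ry_1)$ with $|y_1|\le2$ lies outside $G$, and $Z=\frac1{16}$ there. Lemma \ref{lem:prop} with $\rho=K$ gives $Z(0,0)\ge ch^\varepsilon$.

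\smallskip\noindent
\textbf{Case 2}: $B_{h^\varepsilon}\subset G$ and $O(r_1)\ge r_1\rho_1$. By \eqref{eq:K}, $O(h^\varepsilon)/O(r_1)\le2/h$. There are at least $\frac\varepsilon3\log\frac1h$ radii $r=8^ir_1$, $i\ge0$, with $8r\le h^\varepsilon$. So one of them satisfies $O(8r)\le N_\varepsilon O(r)$, where $N_\varepsilon$ depends only on $\varepsilon$.

For this radius put $\rho=O(r)/r\in[1,2K]$ and $T=r^2\rho^\theta=r^{2-\theta}O(r)^\theta\ge1$. Note that $T/K^\theta\to0$. The function
\[
V(y,s)=\frac{U(ry,Ts)-U(0,0)}{O(r)}
\]
solves \eqref{eq:hom} for $y\in B_8$, with $|V(\cdot,0)|\le N_\varepsilon$ and $\osc_{B_1}V(\cdot,0)=1$. Since $O(r)\to\infty$, \eqref{eq:U} gives
\[
|V(y,s)-V(y,0)|\le C\,\frac{1+T|s|}{O(r)}\longrightarrow0
\]
on bounded time intervals.

By Corollary \ref{cor:C1}, along a subsequence $V$ and $DV$ converge locally uniformly in $B_8\times(-\infty,0]$. The limit is a time-independent function $V_\infty\in C^1(B_8)$ with $\osc_{B_1}V_\infty=1$. Hence $|DV_\infty|\ge\frac13$ on some ball $B_\delta(y_1)$ with $|y_1|\le1$ and $\delta\le1$.

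For any fixed $s_1$, Lemma \ref{lem:reg} now gives $Z\ge ch^\varepsilon$ on $B_{\delta r}(ry_1)\times[-s_1T,0]$. On the same time interval, $|DU|\le N_1\rho$ in $B_{5r}$, where $N_1=1+\sup_{B_5}|DV_\infty|$. Lemma \ref{lem:prop} gives $Z(0,0)\ge ch^\varepsilon$.

\smallskip\noindent
\textbf{Case 3}: $B_{h^\varepsilon}\subset G$ and $O(r_1)<r_1\rho_1$. By \eqref{eq:U}, $\osc U\le Cr_1\rho_1$ on $B_{r_1}\times[-10,0]$. So $|DU|\le C\rho_1$ on $B_{r_1/2}\times[-5,0]$. Let $\rho_2=r_1^{2/(1-\theta)}$, and apply Lemma \ref{lem:reg} with $r=r_1/2$, $\rho=\rho_1$ and $\delta=\rho_2/\rho_1$. We obtain
\begin{equation}\label{eq:gap}
Z\ge h^{C_2\varepsilon}\quad\text{at all points of }B_{r_1/2}\times[-1,0]\text{ where }|DU|\ge\rho_2.
\end{equation}

Put $\kappa=r_1^2\rho_2=r_1^4\rho_2^\theta$. By \eqref{eq:scale}, $W(x,t)=U(r_1^2x,\kappa t)/\kappa$ solves \eqref{eq:hom}, and $DW=DU/\rho_2$. Its gap with respect to $\ell(\kappa\tau)/\kappa$ is $z/\kappa\ge z$. We apply Lemma \ref{lem:two} to $W$ with
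\[
R=\frac1{8r_1},\qquad\zeta=h^{C_2\varepsilon},\qquad\text{Lipschitz constant }C\rho_1/\rho_2.
\]
Hypothesis (ii) follows from \eqref{eq:gap} and from $z\ge\frac14(\tau-1)^2$. The condition on $R$ holds because $R$ is a negative power of $h$, while the required lower bound is logarithmic in $1/h$. Since $\kappa$, $\rho_1$ and $\rho_2$ are universal powers of $h^\varepsilon$, we conclude that $Z(0,0)\ge h^{C_3\varepsilon}$.

\smallskip
We may assume that $C_3\ge1$. Fix $\varepsilon<c_0/C_3$. Then each case contradicts \eqref{eq:small} as $h\to0$. This completes the proof of Theorem \ref{thm:time}.\qed

\section{Optimal estimates on general boundaries}\label{sec:bdry}
By Theorem \ref{thm:time}, Lemma \ref{lem:liou} applies with $\vartheta=1$. Hence the Liouville property, and with it \eqref{eq:intr}, holds whenever $\alpha(1+\gamma)<1$. It remains to treat the endpoint.

We first observe that, for $\gamma>0$, the gradients of the half-space solutions in Theorem \ref{thm:time} are locally equicontinuous up to $S_1$. To see this, fix $\alpha'<1/(1+\gamma)$. At each boundary point $z_0$, \eqref{eq:intr} gives an affine approximation on $Q_r(z_0)$ with slope $p(z_0)$ and error $Cr^{1+\alpha'}$. Consequently $p$ is H\"older continuous. For an interior point $(x,t)$, interpolate on $Q_{x_n/2}(x,t)$ between the approximation at $z_0=(x',0,t)$ and Corollary \ref{cor:C1}. This gives
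\[
|Du(x,t)-p(z_0)|\le Cx_n^{\alpha'\alpha_1/(1+\alpha_1)}.
\]
Together with Corollary \ref{cor:C1}, this proves the observation.

\begin{lemma}[Endpoint Liouville theorem]\label{lem:end}
Let $\gamma>0$, $\alpha=\frac1{1+\gamma}$ and $G=\{x_n\ge0\}$. Then the Liouville property holds for $(G,\gamma,\alpha)$.
\end{lemma}
\begin{proof}
Let $w$ be an $\alpha$-ancient solution. Here $2-\alpha\gamma=1+\alpha$. The estimates for $w_R$ therefore show that $w_t$ is bounded and that
\begin{equation}\label{eq:Dw}
|Dw|\le CR^\alpha\quad\text{in }(G\cap B_R)\times(-R^{1+\alpha},0]\quad\text{for }R\ge1.
\end{equation}
By the proof of Lemma \ref{lem:liou}, it suffices to show that $w_t=0$. Suppose not. After a change of sign and a scaling, we may assume that $|w_t|\le1$ and $\operatorname{ess\,sup}w_t=1$.

There are difference quotients in time that tend to $1$. By subdividing, we can make their steps tend to $0$. We can therefore choose $w_j=w_{R_j}$ with $R_j\ge1$, points $(x_j,t_j)\in\overline{Q_1^+}$ and $h_j\to0$ such that
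\begin{equation}\label{eq:near}
w_j(x_j,t_j)-w_j(x_j,t_j-h_j)=(1-o(1))h_j.
\end{equation}
The functions $w_j$ satisfy \eqref{eq:growth}, \eqref{eq:Dw} and $|\partial_tw_j|\le1$ uniformly. Along a subsequence they converge, together with their gradients and locally uniformly up to $\partial G$, to a solution $W$ with the same properties.

For such a solution $v$ and for $h>0$, define $z$ by \eqref{eq:z} with
\[
J=\Big[\frac h2,\frac{3h}2\Big],\qquad\ell(\tau)=\tau+\frac{(\tau-h)^2}{4h}.
\]
Then $z\ge0$ and $\frac34\le\ell'\le\frac54$. Also $z\ge h/16$ if $\tau\in\partial J$ or $x\in\partial G$. Put $Z[v,h]=\min\{\frac1{16},h^{-1}\min_\tau z\}$, extended by $\frac1{16}$ outside $G$, and let $Z_j=Z[w_j,h_j]$.

\emph{Step 1: Along a subsequence, there are points $(x_j',t_j')\to(\bar x,\bar t)$ at which $Z_j\to0$ and $|Dw_j|>1$.}
By \eqref{eq:Dw}, the Lipschitz constant of $w_j$ on the cylinder of Lemma \ref{lem:two}, centered at $(x_j,t_j)$, is at most $K=CR^\alpha$. Fix $R$ so large that $R\ge C_0\log(2K)$. Suppose that, for some $c'\in(0,\frac1{16}]$ and all large $j$, we had $Z_j\ge c'$ at all points of this cylinder where $|Dw_j|>1$. Since $k=1$, Lemma \ref{lem:two} with $\zeta=c'h_j$ would give $Z_j(x_j,t_j)\ge c'/(4K^2)$. This contradicts \eqref{eq:near}.

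\emph{Step 2: If $Z_j\to0$ along points converging to $(\bar x,\bar t)$, and $DW(\bar x,\bar t)\ne0$, then $\bar x_n>0$ and $W_t=1$ in some $Q_r(\bar x,\bar t)$.}
Near $(\bar x,\bar t)$, $|Dw_j|$ lies between two positive constants. In Lemma \ref{lem:lin}, the last term of \eqref{eq:lin} is then at most $C|D\varphi|$. So $Z_j$ satisfies the inequality of Lemma \ref{lem:WH} in a cylinder of fixed radius, with constants independent of $j$. Hence $Z_j\to0$ in measure in $Q_r(\bar x,\bar t)$. Since $Z_j=\frac1{16}$ outside $G$, we have $B_r(\bar x)\subset G$.

Where $Z_j<\frac1{16}$, the bound $\partial_tw_j\le1$ gives
\[
0\le1-\frac{w_j(x,t)-w_j(x,t-h_j/2)}{h_j/2}\le2Z_j(x,t).
\]
These difference quotients are bounded, so they tend to $1$ in $L^1$. Thus $W_t=1$ in $Q_r(\bar x,\bar t)$.

\emph{Step 3: Propagation backward in time.} Let $t_*$ be the infimum of those $t'$ for which $W(\bar x,t)-t$ and $DW(\bar x,t)$ are constant on $[t',\bar t]$. Steps 1 and 2 give $t_*<\bar t$.

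Suppose that $t_*$ is finite. Then $DW(\bar x,t_*)\ne0$, and $Z[W,h](\bar x,t_*+h)=0$ for small $h$. The argument of Step 2 applies to the constant sequence $W$ and gives $W_t=1$ in some $Q_r(\bar x,t_*)$. This contradicts the definition of $t_*$.

Therefore $W(\bar x,t)-t$ is constant for all $t\le\bar t$. However, \eqref{eq:Dw} and the boundary condition give $|W(\bar x,t)|\le C(1+|t|)^{\alpha/(1+\alpha)}$. Letting $t\to-\infty$ yields a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:deg}, \ref{thm:sing} and \ref{thm:int}]
Theorem \ref{thm:time} and Lemmas \ref{lem:liou} and \ref{lem:end} give the Liouville property in all the required cases. Lemma \ref{lem:iter} then gives \eqref{eq:intr}, which proves Theorem \ref{thm:int}. For $r\le1$, the cylinder $Q_r^{|p|+r^\alpha}$ contains $B_r\times(-cr^2,0]$ if $\gamma\ge0$, and $B_r\times(-r^{2-\alpha\gamma},0]$ if $\gamma<0$. This proves Theorems \ref{thm:deg} and \ref{thm:sing}.
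\end{proof}

\section{Optimality}\label{sec:ex}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For (i), take $u=x_n^{1+1/(1+\gamma)}$, for which $|Du|^\gamma\Delta u$ is constant.

For (ii), take $u=x_n+\frac1{10}x_1x_n\log|x|$. In $B_1\cap\{x_n>0\}$ we have $\frac12\le|Du|\le2$, and $\Delta u=\frac{n+2}{10}x_1x_n/|x|^2$ is bounded.

For (iii), let $\theta=-\gamma$ and $a=\sigma-(2\sigma-1)/\theta$. The assumptions on $\sigma$ give $0<a<1-\sigma<\frac12$. The function
\[
u(x,t)=|t|^aV(x_n/|t|^\sigma),\qquad t<0,
\]
solves \eqref{eq:hom} if $V'>0$ and $V''=(V')^\theta E$, where $E(\xi)=\sigma\xi V'-aV$. In terms of $W=(V')^{1-\theta}$, this is the locally Lipschitz system
\[
V'=(W_+)^{1/(1-\theta)},\qquad W'=(1-\theta)E.
\]
We impose $V(0)=1$ and $V'(0)=b>0$, so that $E(0)<0<W(0)$.

Consider $\xi>0$ first. Let $\mathcal A$ be the set of $b$ for which $E$ vanishes before $W$ does. Let $\mathcal B$ be the set of $b$ for which $W$ vanishes before $E$ does. At a first zero of $W$ we have $E=-aV<0$, so $W'<0$. At a zero of $E$ with $W>0$ we have $E'=(\sigma-a)V'>0$. Hence $\mathcal A$ and $\mathcal B$ are open and disjoint.

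As long as $E<0<W$, we have $0<V'\le b$ and $1\le V\le1+b\xi$. For small $b$ this gives $E\le-a/2$ while $\xi\le1$, so $b\in\mathcal B$. For large $b$, put $A=2a/(\sigma-a)$. While $\xi\le A/b$ and $E<0<W$, we have $E\ge-a(1+A)$, and so $V'=b(1-o(1))$. If $E$ did not vanish on this interval, then
\[
E(A/b)\ge\sigma A-a(1+A)-o(1)=a-o(1)>0,
\]
which is absurd. Thus large $b$ belong to $\mathcal A$.

By connectedness, some $b>0$ lies in neither set. The corresponding solution exists on $[0,\infty)$ and satisfies $V'>0$ and $E<0$. In particular, $\xi^{-a/\sigma}V(\xi)$ decreases to a finite limit as $\xi\to\infty$.

Now continue this solution to $\xi<0$. As long as $V>0$, we have $E<0$, $V'\ge b$ and $|\xi|\le1/b$. Hence $\int|E|\le(\sigma+a)/b$, and $W$ stays bounded. So $V$ reaches zero at some point $\xi=-K$.

The function $u$ is thus a classical solution with nonvanishing gradient in $\{x_n>-K|t|^\sigma,\ t<0\}$, and it vanishes on the lateral boundary. By the behavior of $V$ at infinity, it extends continuously to $t=0$ with $u(0,0)=0$. Finally, $u(0,t)=|t|^a$.
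\end{proof}

\end{document}
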